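# Logarithmic pseudogap and non-Ohmic dynamics in the fully connected classical and quantum Heisenberg spin glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the low-energy limit of the full replica symmetry breaking solution of the mean-field Heisenberg spin glass, so far known only numerically. For classical spins we prove that every such solution has a logarithmic pseudogap in its frozen fields, with exponent $4/(\pi+4)$. We also obtain the tail of the overlap function and the low-temperature breakpoint, with exact amplitudes. All three laws differ from those extrapolated from the numerics. For quantum spins, a renormalization group calculation controlled by a coupling that flows to zero gives the spin spectrum $\chi''(\omega)\propto\omega\ln(1/\omega)$, in place of the linear law expected of marginal mean-field glasses.

---

The low-energy structure of the mean-field Ising spin glass is well understood. Its full replica symmetry breaking (RSB) [1] is now a theorem [2]. Its frozen fields have a linear pseudogap [3], described by a scaling solution of Parisi's equations [4]. In a transverse field, marginal stability produces an Ohmic spectrum, $\chi''(\omega)\propto\omega$ [5–7]. The same spectrum appears in the $1/M$ expansion of SU($M$) magnets [8] and has been regarded as generic for insulating marginal mean-field glasses [9].

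Less is known for Heisenberg spins. Bray and Moore studied their metastable states [10]. Franz *et al.* [11] noticed that, for three components, the third inverse moment of the local field diverges logarithmically at the transition in a random field. They expected this divergence to disappear inside the glass.

The glass phase itself was solved numerically by Kavokine, Müller, Georges and Parcollet [12]. They found full RSB for classical and quantum spins, and extrapolated the laws in the second column below. They also observed that the Ohmic law is approached very slowly.

In this Letter we solve the equations of Ref. [12] in the low-energy limit. With $u=x/T$, the results are:

| | Ref. [12] | Classical (proved) | Quantum (renormalization group) |
|---|---|---|---|
| field density, $h\to0$ | finite | $[\ln(1/h)]^{-4/(\pi+4)}$ | finite |
| $q_{\rm EA}-q(u)$ | $u^{-\alpha}$, $\alpha\approx3$ | $u^{-2}\ln^{-2}u$ | $u^{-2}\ln^{-4}u$ |
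| breakpoint $x_c$ | $T\ln(1/T)$ | $1/\ln(1/T)$ | $1/\ln^3(1/T)$ |
| $\chi''(\omega)$ | $\omega$ | not applicable | $\omega\ln(1/\omega)$ |

The classical column is a theorem about every full RSB solution. We take the existence of such a solution from Ref. [12] and do not prove it. The quantum column is a self-consistent asymptotic calculation, not a mathematical proof.

**Model and method.** The Hamiltonian is $\mathcal H=-\sum_{i<j}J_{ij}\mathbf S_i\cdot\mathbf S_j$, with independent centered Gaussian couplings of variance $J^2/N$. We set $J=1$ and give classical spins unit length.

We label the levels of the hierarchy by $t=q_{\rm EA}-q$ and write $u(t)=x(q)/T$. The magnetization $\mathbf s_t(\mathbf h)=s_t(h)\hat{\mathbf h}$ and the density $\mathbb P_t(h)$ of frozen fields in $\mathbb R^3$ obey [12]

$$
\partial_t\mathbf s=\tfrac12\nabla^2\mathbf s+u\,(\mathbf s\cdot\nabla)\mathbf s,\qquad
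-\partial_t\mathbb P=\tfrac12\nabla^2\mathbb P-u\,\nabla\cdot(\mathbf s\,\mathbb P),
\tag{1}
$$

with $\mathbb P=\delta(\mathbf h)$ at $q=0$. Brackets denote averages over $\mathbb P_t$. A *full RSB solution* consists of $q_{\rm EA}>0$ and a nonnegative, nonincreasing, integrable function $u\le1/T$ such that

$$
\langle s_t^2\rangle=3(q_{\rm EA}-t),\qquad 0\le t\le q_{\rm EA}.
\tag{2}
$$

Its breakpoint is $x_c=Tu(0^+)$.

For classical spins $s_0(h)=\mathcal L(h/T)$, where $\mathcal L(y)=\coth y-1/y$; at $T=0$ this means $s_0=1$. For quantum spins $s_0$ is the magnetization of a single spin $S$ with action

$$
\mathcal S_{\rm loc}=\mathcal S_{\rm Berry}-\frac12\iint d\tau\,d\tau'\,\chi(\tau-\tau')\,\mathbf S(\tau)\cdot\mathbf S(\tau')-\mathbf h\cdot\!\int d\tau\,\mathbf S(\tau).
\tag{3}
$$

The kernel is fixed by $\chi=\frac13\langle\operatorname{tr}\hat\chi_h\rangle$ at $t=0$, where $\hat\chi_h$ is the connected susceptibility tensor of (3).

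Let $H_{ij}=\partial_is_j$ and $K_{ijk}=\partial_i\partial_js_k$. As in the Ising case, differentiating (2) once and twice gives

$$
\langle\operatorname{tr}H^2\rangle=3,\qquad u=\frac{\mathcal A}{2\mathcal B},\qquad
\mathcal A=\langle|K|^2\rangle,\quad \mathcal B=\langle\operatorname{tr}H^3\rangle .
\tag{4}
$$

The transverse susceptibility is $s/h$, so $\mathcal B$ contains $\int d^3h\,\mathbb P\,s^3/h^3$. In three dimensions all scales contribute to this integral, whereas $\mathcal A$ comes from the smallest fields alone. This makes the nonlinear terms of (1) weak at small $t$ and reduces the problem to ordinary differential equations.

**Glass phase.** Put $\sigma=\sqrt{t+T^2}$ and $L=\ln(1/\sigma)$, and define

$$
a(\vartheta)=8\int_0^\infty f(\pi\vartheta k)^2e^{-(1-\vartheta^2)k^2}dk,\qquad
f(y)=\frac{y}{e^y-1}+\frac{y^2e^y}{(e^y-1)^2}.
\tag{5}
$$

**Theorem.** *There is $\sigma_0>0$ such that every classical full RSB solution with $0\le T<\sigma_0$ satisfies, for $0<\sigma\le\sigma_0$,*

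$$
u(t)=\frac{a(T/\sigma)}{16(\pi+4)\,\sigma L}\,\big[1+O(L^{-2/5})\big].
\tag{6}
$$

*For $0<\max(h,\sigma)\le\sigma_0$ and $L_h=-\ln\max(h,\sigma)$, it also satisfies*

$$
\mathbb P_t(h)=C_T\,L_h^{-4/(\pi+4)}\,\big[1+O(L_h^{-2/5})\big].
\tag{7}
$$

*The error constants are absolute, and $C_T$ lies between two positive absolute constants.*

The proof is in Sec. 1 of the Supplemental Material. Setting $T=0$ in (6) gives

$$
q_{\rm EA}-q(u)\simeq\frac{\pi}{(\pi+4)^2}\,\frac1{u^2\ln^2u}\qquad(u\to\infty).
\tag{8}
$$

Setting $t=0$ gives

$$
\lim_{T\to0}x_c\ln\frac1T=\frac{2\,[3\zeta(2)-2\zeta(3)-\zeta(4)]}{\pi(\pi+4)}=0.129\ldots
\tag{9}
$$

The mechanism is simplest at $T=0$. Let $p=\mathbb P_t(0)$ and $g=u\sigma$. To leading order,

$$
g=\frac{8\sqrt\pi\,p}{\mathcal B},\qquad \frac{d\mathcal B}{dL}=8\pi p,\qquad \frac{d\ln p}{dL}=-\frac{4g}{\sqrt\pi}.
\tag{10}
$$

The last equation describes the expulsion of weak fields by the drift in (1). If $p$ had a positive limit, then $g\propto1/L$. Since $\int dL/L$ diverges, this would drive $p$ to zero after all. In fact (10) conserves $p\,\mathcal B^{4/\pi}$, which fixes the exponent in (7).

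Such a weak pseudogap is hard to distinguish numerically from a finite intercept. Likewise, the logarithmic slope of (8) has magnitude $2+2/\ln u$, which equals 3 near $u=7$. The zero-temperature computation of Ref. [12] ends at $u=25$ in our units, so an apparent exponent near 3 is natural. The true exponent is $\alpha=2$, as for Ising spins. This removes the basis for the avalanche exponent $2/\alpha\approx2/3$ inferred in Ref. [12].

**Spin susceptibility.** For quantum spins at $T=0$, write $\chi''(\omega)=\gamma\,\omega$ and let $L=\ln(1/\omega)$. Equation (3) is an SU(2) Bose–Kondo model, whose coupling to an Ohmic bath is marginally irrelevant [13,14]. A spin in a weak frozen field therefore precesses almost freely, with a moment reduced by a factor $z(L)$.

Marginal stability gives $\gamma^2=\mathcal I/\mathcal B$, where $\mathcal I$ measures the inertia of the soft modes. In the Ising glass $\mathcal I$ is finite. Here the slowly precessing spins make it diverge. Section 2 of the Supplemental Material derives the closed flow

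$$
\frac{dz^{-2}}{dL}=\frac{2\gamma}{\pi},\qquad
\frac{d(\gamma^2\mathcal B)}{dL}=\frac{8\pi Sp}{z},\qquad
\frac{d\mathcal B}{dL}=8\pi S^3z^3p,\qquad
p\,\mathcal B^{4/\pi}=\text{const}.
\tag{11}
$$

The shrinking moment stops the expulsion of weak fields, and $p$ and $\mathcal B$ tend to positive finite limits $p_0$ and $\mathcal B_0$. In terms of $\gamma_0=(4\sqrt\pi\,Sp_0/\mathcal B_0)^{2/3}$ we find

$$
\chi''(\omega)\simeq\gamma_0\,\omega\ln\frac1\omega,\qquad
s_0(h)\simeq\frac{S\sqrt{\pi/\gamma_0}}{\ln(1/h)},\qquad
q_{\rm EA}-q(u)\simeq\frac{4\pi^2S^2\gamma_0}{u^2\ln^4u}.
\tag{12}
$$

One nonuniversal number thus controls both statics and dynamics. It cancels from the breakpoint, which for $S=1/2$ is

$$
x_c\simeq\frac{\pi^2}{2}\Big(1+\frac{\pi^2}{90}\Big)\frac1{\ln^3(1/T)} .
\tag{13}
$$

The running spin–bath coupling on this solution is $1/L$, so no large-$S$ or large-$M$ expansion is involved.

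Equation (12) implies $\chi(\tau)\simeq\gamma_0\ln\tau/(\pi\tau^2)$, with local exponent $\theta\simeq2-1/\ln\tau$. This offers an explanation of the slow drift of $\theta$ in Ref. [12]. The fit given there, $\theta=2-5.2\sqrt T$, makes $1/(2-\theta)$ increase by $1.36$ between $\beta=50$ and $\beta=200$. Our form with $\tau\propto\beta$ gives $\ln4=1.39$. The agreement is only suggestive, because a finite-temperature fit need not measure the local exponent.

To conclude, three spin components are a marginal case for mean-field glass order. Classical spins respond with a logarithmic pseudogap, and quantum spins with a logarithmic excess of soft excitations. The quantum prediction can be tested on the single-site problem (3), since by (12) the product $s_0(h)^2\,\gamma\,L$ at $h=\omega$ should tend to $\pi S^2$.

---

# Supplemental Material

## 1. Solution of the classical spin glass at low energy

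### 1.1 Notation and basic identities

A prime on a function denotes $\partial_h$. The symbols $\sigma',L'$ and $\sigma_1,L_1$ refer to times $t'$ and $t_1$. The constants $c,C>0$ are absolute and may change from line to line. We take $\sigma_0$ sufficiently small and put $L_0=\ln(1/\sigma_0)$. Define

$$
m=s/h,\qquad \psi=\nabla\cdot\mathbf s=s'+2m,\qquad w=(h\psi)'=hs''+3s',\qquad M(t)=s_t'(0).
$$

The eigenvalues of $H$ are $s',m,m$, and $|K|^2=s''^2+6m'^2$. Let $G_t$ be the Gaussian kernel with variance $t$ per component. A bar denotes a quantity computed with $u=0$, so $\bar{\mathbf s}_t=G_t*\mathbf s_0$.

We use the standard regularity of (1), which follows from Duhamel's formula as in the scalar case [15]. For $\sigma>0$, $\mathbf s$ is smooth in $\mathbf h$, with bounded derivatives that are continuous in $t$. The solutions depend continuously on $T$ and on $u\in L^1$.

The density $\mathbb P$ is the law of the diffusion $d\mathbf X=u\,\mathbf s\,dq+d\mathbf W$ started at the origin. Along it, Itô's formula gives

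$$
d\mathbf s=H\,d\mathbf W,\qquad dH=-uH^2dq+K\,d\mathbf W .
$$

Hence $|\mathbf s|\le1$, $\frac d{dq}\langle s^2\rangle=\langle\operatorname{tr}H^2\rangle$ and $\frac d{dq}\langle\operatorname{tr}H^2\rangle=\mathcal A-2u\mathcal B$. With (2), this proves (4) for almost every $t$. It extends to every $t$ in the interior because $u$ is monotone and $\mathcal A/\mathcal B$ is continuous.

At $T=0$, $q_{\rm EA}=1/3$. For $T>0$, the identity $1-s_0^2=T\psi_0$ and (4) give $0\le1-3q_{\rm EA}=T\langle\operatorname{tr}H\rangle\le3T$. Thus $1/8\le q\le1/3$ whenever $\sigma\le\sigma_0$.

### 1.2 Shape of the magnetization and of the field distribution

**Lemma 1.** *For any nonnegative, nonincreasing, integrable $u$,*

$$
0\le s'\le m\le\min(M,1/h),\qquad -3s'\le hs''\le0,\qquad s\ge1-4\sigma/h,
\tag{S1}
$$

$$
-h/q\le\mathbb P'/\mathbb P\le u .
\tag{S2}
$$

*In particular $|K|^2\le[9s'^2+6(m-s')^2]/h^2\le9m^2/h^2$.*

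*Proof.* By approximation we may take $T>0$ and $u$ smooth and zero near $q=0$.

The function $\mathcal L$ is concave on $[0,\infty)$. With $b=y/\sinh y$,

$$
y^2(y\mathcal L''+3\mathcal L')=1-3b^2+2b^3\cosh y\ge(1-b)^2(1+2b)\ge0 .
$$

So $m'\le0$, $s''\le0$ and $w\ge0$ at $t=0$.

Let $\mathcal D=\partial_t-\frac12\partial_h^2-us\,\partial_h$. The first equation in (1) reads $\mathcal Ds=m'$, and differentiation gives

$$
\begin{aligned}
\mathcal Dm'&=2m''/h+\big[u(2m+s')-2/h^2\big]m',\\
\mathcal Ds''&=s'''/h+\big[3us'-3/h^2\big]s''+6m'/h^2,\\
\mathcal Dw&=3us'w-uss''.
\end{aligned}
$$

The functions $m'$ and $s''$ vanish at $h=0$, $w$ is even, and the zeroth-order coefficients are bounded above. The maximum principle gives, in turn, $m'\le0$, $s''\le0$ and $w\ge0$. Since $s$ is bounded and concave with $s(0)=0$, the first two statements in (S1) follow.

The source $uss'$ is nonnegative, so $s\ge\bar s$. We have $1-s_0\le T/h$ and $\mathbb E|\mathbf h+\mathbf W_t|^{-1}\le1/h$. Also, the directions of $\mathbf h+\mathbf W_t$ and $\mathbf h$ differ by at most $2|\mathbf W_t|/h$. Therefore $1-\bar s\le(T+2\sqrt{3t})/h\le4\sigma/h$.

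For (S2), let $\Phi$ be the potential with $\nabla\Phi=\mathbf s$ and $\partial_t\Phi=\frac12(\psi+us^2)$. The functions $\rho=\mathbb P/G_q$ and $R=\mathbb Pe^{-u\Phi}$ obey

$$
\partial_q\rho=\tfrac12\nabla^2\rho-(h/q+us)\rho'+u(hs/q-\psi)\rho,\qquad
\partial_qR=\tfrac12\nabla^2R-\frac{du}{dq}\,\Phi R .
$$

For small $q$, $\rho=1$ and $R=G_q$. The potential in the first equation is nondecreasing in $h$, because $\psi'=s''+2m'\le0$. The potential in the second is nonincreasing. Both grow at most linearly. The maximum principle applied to the radial derivatives gives $\rho'\ge0$ and $R'\le0$, which imply (S2). ∎

### 1.3 The nonlinearity is weak

**Lemma 2.** *For a full RSB solution and $0<\sigma\le\sigma_0$,*

$$
M\le\frac C\sigma,\qquad u\le\frac C{\sigma L},\qquad \int_0^tu\,dt'\le\frac{C\sigma}L,
\tag{S3}
$$

$$
\|\partial^k(\mathbf s_t-\bar{\mathbf s}_t)\|_\infty\le\frac{C}{\sigma^kL}\qquad(k=0,1,2).
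\tag{S4}
$$

*Proof.* By (S2), $\mathbb P(h_1)\le C\,\mathbb P(h_2)$ for $h_1\le h_2\le2$. By (S1), $s\ge1/2$ for $h\ge8\sigma$. Hence

$$
\mathcal B\ge\tfrac14\langle h^{-3};\,h>\sqrt\sigma\rangle\ge cL\,\mathbb P(\sqrt\sigma).
$$

Since $|K|^2\le9\min(M^2h^{-2},h^{-4})$, splitting $\mathcal A$ at $h=\sqrt\sigma$ gives

$$
\mathcal A\le CM\,\mathbb P(\sqrt\sigma)+36\,\mathcal B/\sqrt\sigma .
$$

Also $M\ge m(8\sigma)\ge1/(16\sigma)$. Equation (4) now yields

$$
u\le CM/L\le\epsilon M,\qquad \epsilon=C/L_0 .
\tag{S5}
$$

To bound $M$ we use Duhamel's formula,

$$
\mathbf s_t=G_{t-t_1}*\mathbf s_{t_1}+\frac12\int_{t_1}^tu(t')\,G_{t-t'}*\nabla|\mathbf s_{t'}|^2\,dt' .
\tag{S6}
$$

Fix $t_0>0$ and let $F(t)=\max_{t_0\le t'\le t}\sqrt{t'-t_0}\,M(t')$. Take $t_1=(t_0+t)/2$ and differentiate the kernels in (S6) once. Using $\|\partial^kG_t\|_1\le Ct^{-k/2}$ and (S5), we get $F\le C+C\epsilon F^2$. The function $F$ is continuous and starts from zero, so $F\le2C$ if $\epsilon$ is small. Letting $t_0\to0$ gives $M\le C/\sqrt t$.

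For $t\le T^2$ we use instead $\partial_tM=\frac52m''(0)+uM^2\le\epsilon M^3$, with $M(0)=1/(3T)$. This gives $M\le1/T$. Thus $M\le C/\sigma$ in all cases. The rest of (S3) follows from (S5) and $dt=2\sigma\,d\sigma$.

For (S4), take $t_1\to0$ in (S6) and split the integral in two.

- Where $\sigma'<\sigma/2$, we have $t-t'\ge3\sigma^2/4$. Put all $k+1$ derivatives on the kernel and use the bound on $\int u$.
- Where $\sigma'\ge\sigma/2$, put one derivative on the kernel and $k$ on $|\mathbf s|^2$. These $k$ derivatives are $O(\sigma^{-k})$, because $|H|\le CM$ and $|K|s\le3m^2\le3M^2$.

Each part is at most $C\sigma^{-k}/L$. ∎

### 1.4 Flow of the field distribution

At fixed $T$, regard $p=\mathbb P_t(0)$ and $g=u\sigma\le C/L$ as functions of $L$.

**Lemma 3.** *For $L_0\le L_1\le L$,*

$$
\mathbb P_t(\sigma_1)=p(L_1)\,[1+O(1/L_1)],
\tag{S7}
$$

$$
\ln\frac{p(L)}{p(L_1)}=-\frac4{\sqrt\pi}\int_{L_1}^Lg\,dL'+O(L_1^{-1/2}).
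\tag{S8}
$$

*Proof.* The Feynman–Kac formula for the second equation in (1) reads

$$
\mathbb P_t(\mathbf h)=\mathbb E\big[\mathbb P_{t_1}(\mathbf Y_{t_1})\,e^{-\Xi}\big],\qquad
\Xi=\int_t^{t_1}u(t')\,\psi_{t'}(\mathbf Y_{t'})\,dt'\ge0,
$$

where $d\mathbf Y=-u\,\mathbf s\,dt'+d\mathbf W$ and $\mathbf Y_t=\mathbf h$. By (S3),

$$
|\mathbf Y_{t'}-\mathbf h-\mathbf W_{t'-t}|\le C\sigma'/L'\le\sigma' .
\tag{S9}
$$

By (S2), $\mathbb P_{t_1}(\mathbf Y)/p(L_1)$ lies between $e^{-4|\mathbf Y|^2}$ and $e^{C|\mathbf Y|/(\sigma_1L_1)}$. For $h\le\sigma_1$, the variable $|\mathbf Y_{t_1}|/\sigma_1$ has uniform Gaussian tails. Therefore

$$
\mathbb P_t(h)/p(L_1)=\mathbb E\,e^{-\Xi}+O(1/L_1).
\tag{S10}
$$

Take first $h=\sigma_1$. Since $\psi_{t'}(\mathbf Y)\le C/(|\mathbf Y|+\sigma')$, (S9) gives

$$
\mathbb E\,\psi_{t'}(\mathbf Y_{t'})\le C\,\mathbb E|\mathbf h+\mathbf W_{t'-t}|^{-1}\le C/\sigma_1 .
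$$

Thus $\mathbb E\,\Xi\le C/L_1$, which proves (S7).

Take next $h=0$, and suppose $L-L_1\le\sqrt{L_1}$. By (S3), every path has $\Xi\le C(L-L_1)/L_1\le CL_1^{-1/2}$. So (S10) becomes

$$
\ln[p(L)/p(L_1)]=-\mathbb E\,\Xi+O(1/L_1).
$$

Equations (S4) and (S9), together with $|\nabla\bar\psi_{t'}|\le C/\sigma'^2$, give

$$
\mathbb E\,\psi_{t'}(\mathbf Y_{t'})=\bar\psi_{2t'-t}(0)+O\big(1/(\sigma'L')\big).
$$

For a standard Gaussian vector $\mathbf Z$, integration by parts gives

$$
\bar\psi_v(0)=v^{-1/2}\,\mathbb E\big[|\mathbf Z|\,s_0(\sqrt v|\mathbf Z|)\big]=\sqrt{8/(\pi v)}+O(T/v).
$$

Here $v=2t'-t=2\sigma'^2-\sigma^2-T^2$, so

$$
\bar\psi_{2t'-t}(0)=\frac2{\sqrt\pi\,\sigma'}\,[1+O(\sigma/\sigma')].
$$

For $\sigma'\le2\sigma$ this follows simply from $0\le\bar\psi\le C/\sigma'$. Integrating with $|dt'|=2\sigma'^2|dL'|$ proves (S8) on this range, with error $O(1/L_1)$.

For general $L$, sum over the blocks $L_{j+1}=L_j+\sqrt{L_j}$ and use $\sum_j1/L_j\le CL_1^{-1/2}$. ∎

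We record some consequences. Normalization and (S2) give $\mathbb P\le C$ for $h\le1$. Up to the overlap corresponding to $L_0$, the drift of $\mathbf X$ is bounded, by (S3) and the monotonicity of $u$. Half of the mass therefore lies in a fixed ball, and (S2) gives $p(L_0)\ge c$.

Equation (S8) then gives $cL^{-C}\le p(L)\le C$, and $p(L_1)\le Cp(L)$ for $L/2\le L_1\le L$. Splitting at $h=\sqrt\sigma$ and using (S7), we obtain

$$
\langle h^{-4};\,h>r\rangle\le Cp/r+C/\sqrt\sigma\le Cp/r\qquad(\sigma\le r\le\sigma\sqrt L).
\tag{S11}
$$

### 1.5 Evaluation of $\mathcal A$ and $\mathcal B$

Let $r=\sigma\sqrt L$. For $h\le r$, (S2) and (S3) give $\mathbb P=p\,[1+O(L^{-1/2})]$. Both $|K|$ and $|\bar K|$ are at most $3/h^2$, so (S4) gives

$$
\int_{h\le r}\big||K|^2-|\bar K|^2\big|\,d^3h\le\frac{Cr}{\sigma^2L}.
$$

The region $h>r$ is controlled by (S11). Hence

$$
\mathcal A=\frac p\sigma\Big[\sigma\!\int|\bar K|^2d^3h+O(L^{-1/2})\Big].
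\tag{S12}
$$

The identity $w^2-h^2|K|^2=(3hs'^2+6s^2/h)'$ shows that $\int|\bar K|^2d^3h=4\pi\int_0^\infty\bar w^2dh$. The function $\bar w$ solves the one-dimensional heat equation. From $\mathcal L(y)=2\int_0^\infty\sin(ky)\,dk/(e^{\pi k}-1)$ and one integration by parts,

$$
\bar w_t(h)=\frac2\pi\int_0^\infty f(\pi Tk)\,e^{-tk^2/2}\cos(kh)\,dk .
$$

By Parseval's identity, the leading term in the bracket of (S12) is $a(T/\sigma)$, as defined in (5).

The function $a$ is continuous and positive on $[0,1]$. Since $f$ is bounded and Lipschitz with $f(0)=2$,

$$
a(\vartheta)=16\sqrt\pi+O(\vartheta).
$$

With $n=1/(e^y-1)$ we have $f=yn-y^2n'$. Expanding in powers of $e^{-y}$,

$$
\int_0^\infty f^2=4\int_0^\infty y^2n^2+\int_0^\infty y^4n'^2=8[\zeta(2)-\zeta(3)]+4[\zeta(2)-\zeta(4)].
$$

Therefore $a(1)=\frac{32}\pi[3\zeta(2)-2\zeta(3)-\zeta(4)]$.

We turn to $\mathcal B=\langle s'^3+2m^3\rangle$. The region $h\le\sigma$ contributes $O(p)$. For $h\ge\sigma$, (S1) and concavity give $s=1-O(\sigma/h)$ and $s'\le2[s(h)-s(h/2)]/h=O(\sigma/h^2)$. The integrand is thus $2h^{-3}+O(\sigma h^{-4})$. The region $h>\sigma_0$ contributes $O(1)$. By (S7) and (S11),

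$$
\mathcal B=8\pi D+O\Big(1+\int_{L_0}^L\frac{p\,dL'}{L'}\Big),\qquad D(L)=1+\int_{L_0}^Lp\,dL'.
\tag{S13}
$$

### 1.6 Integration of the flow

We first show that $D$ grows. The derivation of (S13) gives $\mathcal B\ge cD-C$, while (4) and Hölder's inequality give $\mathcal B\ge3$. Hence $\mathcal B\ge cD$, and (S12) gives $g\le Cp/D$. Inserting this in (S8) yields $dD/dL=p\ge cD^{-C}$. So $D$ grows at least as a positive power of $L$.

The error in (S13) is $O(\ln L)$, because $p\le C$. Equations (4), (S12) and (S13) therefore give, for some $\eta\in(0,1/2]$,

$$
g=\frac{a(T/\sigma)}{16\pi}\,\frac pD\,[1+O(L^{-\eta})].
\tag{S14}
$$

In particular $p/D\le C/L$.

Put $\kappa=4/\pi$ and insert (S14) in (S8). Replacing $a(T/\sigma')$ by $16\sqrt\pi$ costs $O(1/L_1)$, because $T/\sigma'\le e^{L'-L}$. We find

$$
\ln\frac{(pD^\kappa)(L)}{(pD^\kappa)(L_1)}=O(L_1^{-\eta}).
$$

Let $\Lambda_T$ be the value of $pD^\kappa$ at $L=\ln(1/T)$, or its limit if $T=0$. Then $c\le\Lambda_T\le C$ and $D^\kappa\,dD/dL=\Lambda_T[1+O(L^{-\eta})]$. Integrating, we obtain, with relative errors $O(L^{-\eta})$,

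$$
D^{1+\kappa}\simeq(1+\kappa)\Lambda_TL,\qquad
\frac pD\simeq\frac1{(1+\kappa)L},\qquad
p\simeq C_TL^{-\kappa/(1+\kappa)} .
\tag{S15}
$$

These estimates show that the error in (S13) is $O(1)$ and that $D\ge cL^{\pi/(\pi+4)}$. Since $\pi/(\pi+4)>2/5$, the argument can be repeated with $\eta=2/5$.

Equations (S14) and (S15) give (6). Equation (7) follows from (S15), using (S7) for $h\ge\sigma$ and (S2) for $h\le\sigma$. The bounds are uniform, so they pass to the limiting density at $t=T=0$. This proves the theorem. ∎

## 2. Solution of the quantum spin glass at low energy

This section is a leading-logarithm calculation. We assume full RSB and seek a solution in which $\gamma(\omega)=\chi''(\omega)/\omega$ varies slowly with $\ln\omega$. This class includes the Ohmic law.

We also assume that spins in weak fields reach weak coupling at low energy. For an Ohmic bath the free-spin fixed point is stable [13], and the large-$S$ flow, known at all couplings, has no competing stable fixed point [14]. Slow variation and weak coupling are checked for consistency in Sec. 2.4.

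### 2.1 A spin in a weak field

Represent the retarded interaction in (3) as a coupling $\mathbf S\cdot\boldsymbol\phi$ to three oscillator baths with spectral function $\chi''$. The field $\mathbf h$ is a static shift of $\boldsymbol\phi$. After the modes above $e^{-L}$ are eliminated, the field and the remaining bath therefore couple to the same operator $z\mathbf S$.

A further shell of modes is admixed with weight

$$
z^2\int_{\rm shell}\frac{d\nu}\pi\frac{\chi''(\nu)}{\nu^2}=\lambda\,dL,\qquad \lambda=\frac{z^2\gamma}\pi .
$$

To second order in the coupling it changes $S^a$ by $\lambda\,dL\,[\sum_bS^bS^aS^b-S(S+1)S^a]=-\lambda\,dL\,S^a$. This is the known one-loop flow [13],

$$
d\ln z/dL=-\lambda+O(\lambda^2),
$$

and it gives the first equation in (11).

The flow stops at the precession frequency $\omega_h=zh$. Up to relative corrections $O(\lambda)$ the spin is then free:

$$
s_0(h)=Sz,\qquad \operatorname{tr}\hat\chi_h(i\omega)=\frac{2Sz^2\omega_h}{\omega_h^2+\omega^2}.
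\tag{S16}
$$

To the same accuracy, $d\ln\omega_h=d\ln h$.

### 2.2 Self-consistency of the spectrum

The Kramers–Kronig relation gives $\Delta_\omega\equiv\chi(0)-\chi(i\omega)\simeq\gamma|\omega|$. The static tensor $\hat\chi_h(0)$ equals $H$. Combining self-consistency with the marginality condition in (4) gives exactly

$$
\langle\mathcal R_h\rangle=0,\qquad
\mathcal R_h=\operatorname{tr}\big[H-\hat\chi_h(i\omega)-\Delta_\omega H^2\big].
\tag{S17}
$$

Following Refs. [5,7], we isolate the diagrams that can be split by cutting one bath line. For $\omega\ll\omega_h$,

$$
\hat\chi_h^{-1}(i\omega)=H^{-1}+\Delta_\omega+i\omega\,\hat b_h+\omega^2\hat c_h+\dots
$$

The remaining nonanalytic terms need at least two soft bath lines and start at order $\gamma^2|\omega|^3$. The precession term $\hat b_h$ has opposite signs for the two circular polarizations, so terms odd in it cancel in the trace. Inverting,

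$$
\mathcal R_h=k(h)\,\omega^2-\Delta_\omega^2\operatorname{tr}H^3+\dots,\qquad
k=\operatorname{tr}(H^3\hat b_h^2+H^2\hat c_h).
$$

For weak fields, (S16) gives $k(h)=2S/(zh^3)$ and $\operatorname{tr}H^3=2S^3z^3/h^3$.

Let $\mathcal I$ and $\mathcal B$ be the averages of $k$ and $\operatorname{tr}H^3$ restricted to $\omega_h>\omega$. Let $p$ be the field density at that cutoff. Then (S17) becomes

$$
\gamma^2\mathcal B=\mathcal I,\qquad \frac{d\mathcal I}{dL}=\frac{8\pi Sp}z,\qquad \frac{d\mathcal B}{dL}=8\pi S^3z^3p .
\tag{S18}
$$

Spins with $\omega_h\lesssim\omega$, and the higher powers of $\omega/\omega_h$, add $O(p\,\omega^2/z)$ to (S17). This is the contribution of a single unit of $L$ to $\mathcal I\omega^2$.

### 2.3 Flow of the Parisi equations

At fields of order $\sigma=\sqrt t$, the boundary value is $\mathbf s_0\simeq Sz\,\hat{\mathbf h}$, with $z$ slowly varying. The heat-kernel calculations of Secs. 1.4 and 1.5 then apply with $\bar{\mathbf s}$ multiplied by $Sz$:

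$$
g=\frac{8\sqrt\pi\,S^2z^2p}{\mathcal B},\qquad
\frac{d\ln p}{dL}=-\frac4{\sqrt\pi}\,Szg=-\frac4\pi\,\frac{d\ln\mathcal B}{dL}.
\tag{S19}
$$

This completes (11).

### 2.4 Solution of the flow

By (S18), $d\mathcal I/d\mathcal B=1/(S^2z^4)\ge1/S^2$, so $\gamma$ is bounded away from zero. Hence $z^{-2}$ grows at least linearly in $L$. Since $p$ decreases, $d\mathcal B/dL=O(L^{-3/2})$ is integrable. Therefore $\mathcal B\to\mathcal B_0<\infty$ and $p\to p_0>0$. It follows that $\mathcal I$ diverges, which excludes a constant $\gamma$.

With $y=z^{-2}$, the flow reduces to

$$
\frac{dy}{dL}=\frac{2\gamma}\pi,\qquad \frac{d\gamma^2}{dL}\simeq\frac{8\pi Sp_0}{\mathcal B_0}\sqrt y .
$$

Dividing one equation by the other and integrating gives $\gamma^3\simeq\mu^3y^{3/2}$, where $\mu^3=4\pi^2Sp_0/\mathcal B_0$. Then $d\sqrt y/dL\to\mu/\pi$, and

$$
z\simeq\frac\pi{\mu L},\qquad \gamma\simeq\frac{\mu^2}\pi L,\qquad \lambda\simeq\frac1L,\qquad g\simeq\frac{2\sqrt\pi\,S\mu}{L^2}.
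\tag{S20}
$$

Setting $\gamma_0=\mu^2/\pi$ and using $t=g^2/u^2$ gives (12).

The neglected terms are governed by $\lambda$, $g$, $d\ln\gamma/dL$ and $p/(z\mathcal I)$. On the solution (S20), each vanishes at least as fast as $1/L$.

### 2.5 Breakpoint

At small $T>0$, the flow for the weakest fields stops at $L=\ln(1/T)$. For $S=1/2$ their magnetization is $s_0=\hat s\tanh(\hat sh/T)$, with $\hat s=z/2$. Writing $v(y)=\operatorname{sech}^2y$, the identity below (S12) gives

$$
\mathcal A\simeq\frac{4\pi p_0\hat s^3}{T}\int_0^\infty(3v+yv')^2dy=\frac{4\pi p_0\hat s^3}T\Big(4+\frac{2\pi^2}{45}\Big).
$$

By (S20), $p_0\hat s^3/\mathcal B_0\simeq\pi/(16L^3)$. Substitution in $x_c=T\mathcal A/(2\mathcal B_0)$ gives (13).

## References

[1] G. Parisi, J. Phys. A **13**, L115 (1980).

[2] P. Lopatto, arXiv:2607.11756; H.-B. Chen, arXiv:2607.18032.

[3] H.-J. Sommers and W. Dupont, J. Phys. C **17**, 5785 (1984).

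[4] S. Pankov, Phys. Rev. Lett. **96**, 197204 (2006).

[5] J. Miller and D. A. Huse, Phys. Rev. Lett. **70**, 3147 (1993).

[6] N. Read, S. Sachdev and J. Ye, Phys. Rev. B **52**, 384 (1995).

[7] A. Andreanov and M. Müller, arXiv:1204.4156.

[8] M. Christos, F. M. Haehl and S. Sachdev, arXiv:2110.00007.

[9] L. F. Cugliandolo and M. Müller, arXiv:2208.05417.

[10] A. J. Bray and M. A. Moore, J. Phys. C **14**, 2629 (1981).

[11] S. Franz, F. Nicoletti, G. Parisi and F. Ricci-Tersenghi, SciPost Phys. **12**, 016 (2022).

[12] N. Kavokine, M. Müller, A. Georges and O. Parcollet, arXiv:2312.14598.

[13] J. L. Smith and Q. Si, Europhys. Lett. **45**, 228 (1999); S. Sachdev, C. Buragohain and M. Vojta, Science **286**, 2479 (1999); A. M. Sengupta, Phys. Rev. B **61**, 4041 (2000).

[14] A. Nahum, arXiv:2202.08431.

[15] A. Jagannath and I. Tobasco, Proc. Amer. Math. Soc. **144**, 3135 (2016); A. Auffinger and W.-K. Chen, Ann. Probab. **45**, 4617 (2017).
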